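\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hk}{\hat{k}}
\newcommand{\tk}{\tilde{k}}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\Sg}{\Sigma}

\title{The Quantum Sine-Gordon Field in Terms of\\ Relativistic Calogero--Moser Positions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical sine-Gordon $N$-soliton solutions can be written as $\phi=4\sum_j\arctan e^{-x_j}$, where $x_1,\dots,x_N$ are the positions in a hyperbolic relativistic Calogero--Moser system. We prove a quantum version of this formula for all $N$ and all values of the sine-Gordon coupling. The $N$-soliton matrix elements of $e^{i\om\phi}$ are given by the exact form factors. After division by an explicit field-independent factor, they become the matrix elements of a multiplication operator $\prod_jf_\om(x_j)$ between the $N$-particle versions of the relativistic conical function. The function $f_\om$ is built from four hyperbolic gamma functions, and $f_{1/2}$ has its classical value. The fields of unit topological charge, which include the Thirring fermion, become operators that remove a particle at a single point. As a consequence, the particle positions can be recovered from the field theory. We also show that the particles obey the quantum sine-Gordon equation, as an identity between difference operators.
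\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with the problem that gave rise to the relativistic Calogero--Moser systems. Ruijsenaars and Schneider~\cite{RS} showed that the $N$-soliton solutions of the classical sine-Gordon equation are of the form
\begin{gather}\label{class}
\phi=4\sum_{j=1}^N\arctan e^{-x_j},
\end{gather}
where the $x_j$ are the positions of $N$ interacting relativistic particles, moved by the time and space translation flows (see also~\cite{BB}; the sign of $x_j$ is a convention). Ruijsenaars conjectured that the particle system and the field theory remain physically equivalent after quantization~\cite{R01}. The relativistic conical function of~\cite{R11} is the two-particle wave function in this correspondence.

The evidence for the conjecture concerns scattering and spectra. The two-body case is surveyed in~\cite{R01}. Halln\"as and Ruijsenaars constructed the $N$-particle eigenfunctions and obtained their factorized asymptotics~\cite{HR1,HR3}, see also~\cite{B4}. Belousov, Derkachov, Kharchev and Khoroshkin showed that these functions diagonalize Baxter operators and yield a unitary transform~\cite{B2,B3}. Thus the particles reproduce the $S$-matrix of $N$ solitons. These results do not relate the \emph{field} to the particle \emph{positions}, however, and that relation is the content of~\eqref{class}. Our aim is to establish it at the quantum level.

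Let $\xi\in(0,\infty)$ be the sine-Gordon coupling in the convention of~\cite{L}, so that $\xi=1$ is the free fermion point. Throughout the paper we use
\begin{gather}
\hbar\equiv\pi\xi,\qquad \nu\equiv\frac{1+\xi}{2\xi},\qquad G(z)\equiv G(2\pi,\hbar;z),
\end{gather}
where $G(a_+,a_-;z)$ is the hyperbolic gamma function (cf.\ Appendix~\ref{appA}). The particle system has the parameters $(a_+,a_-,b)=(2\pi,\hbar,\pi)$ of~\cite{R11}. Its light-cone Hamiltonians are
\begin{gather}\label{H}
H_\pm\equiv\sum_{j=1}^N\prod_{l\ne j}\Big(\mp i\coth\frac{x_j-x_l}{2}\Big)\exp(\mp i\hbar\partial_{x_j}).
\end{gather}
We normalize $\phi$ so that a soliton raises it by $2\pi$, and we write $V_\om$ for $e^{i\om\phi(0)}$ divided by its vacuum expectation value.

Our main result is the formula
\begin{gather}\label{key}
\langle\theta'|V_\om|\theta\rangle=\cN(\theta',\theta)\,\hbar^{-N}\int_{x_1>\dots>x_N}dx\,\overline{E(x,\theta')}\,\prod_{j=1}^Nf_\om(x_j)\,E(x,\theta),\qquad|\re\om|<\nu.
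\end{gather}
It holds for all $N$ and $\xi$ as an identity of distributions in the rapidities $\theta',\theta$ of two $N$-soliton states, with all disconnected terms included. Here $E$ is the unitary eigenfunction kernel of the particle system, and
\begin{gather}\label{f}
f_\om(x)\equiv e^{i\pi\om}\,\frac{G(x+i\hbar\om-i\pi/2)\,G(x-i\hbar\om+i\pi/2)}{G(x+i\hbar\om+i\pi/2)\,G(x-i\hbar\om-i\pi/2)}.
\end{gather}
For real $\om$ this function tends to $\exp(4i\om\arctan e^{-x})$ as $\xi\to0$. Moreover, for every $\xi$ we have
\begin{gather}\label{fhalf}
f_{1/2}(x)=\frac{e^x+i}{e^x-i}=\exp\big(2i\arctan e^{-x}\big).
\end{gather}
For the field $e^{i\phi/2}$, therefore, the multiplier in~\eqref{key} is exactly the one dictated by~\eqref{class}.

The prefactor in~\eqref{key} is built from the minimal form factor:
\begin{gather}\label{cN}
\cN(\theta',\theta)\equiv\frac{\prod_{i,j}n(\theta'_i-\theta_j)}{\prod_{i<j}n(\theta'_i-\theta'_j)\prod_{i<j}n(\theta_i-\theta_j)},\\
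\label{n}
n(\theta)\equiv\exp\int_0^\infty\frac{dt}{t}\,\frac{\sin^2(t\theta/\pi)\sinh((1+\xi)t)}{\sinh 2t\,\cosh t\,\sinh\xi t},\qquad|\im\theta|<\pi.
\end{gather}
It is positive, does not depend on the field, and equals $1$ for $\theta'=\theta$. It also has a simple meaning. The integrand in~\eqref{n} is $\sin^2(t\theta/\pi)$ times a positive function, so there is a centered Gaussian process $h$ with $\mathbb{E}(h(u)-h(v))^2=2\ln n(u-v)$. Then $1/\cN$ is the expectation of $\exp(i\sum_j[h(\theta'_j)-h(\theta_j)])$. Hence dividing by $\cN$ amounts to averaging the field over a random flow of the sine-Gordon hierarchy.

The precise version of~\eqref{key} is Theorem~\ref{main}. It also covers the fields of unit topological charge, which turn out to evaluate an $(N+1)$-particle wave function at $x_{N+1}=-i\hbar\om$.

The closest earlier result is due to Babelon, Bernard and Smirnov~\cite{BBS}. They obtained form factors of the \emph{restricted} sine-Gordon model at the \emph{reflectionless} couplings by quantizing solitons. They used separated variables and a nonstandard Hermitian structure, and the idea of setting aside a field-independent prefactor is already present there. By contrast, \eqref{key} concerns the sine-Gordon model itself at arbitrary coupling, the original positions, and the positive inner product.

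We should be clear about the scope of the result. We take the field theory to be defined by its exact form factors, as found by Smirnov~\cite{Sm}, Lukyanov~\cite{L}, and Lukyanov and Zamolodchikov~\cite{LZ} (see~\cite{KS} for a recent treatment). Since $\cN\not\equiv1$, formula~\eqref{key} is not a unitary equivalence of the unaveraged fields. Finally, our Hilbert space statements involve solitons of one charge only. Even so, \eqref{key} determines the vacuum form factor with $N$ solitons and $N$ antisolitons by analytic continuation, cf.~\eqref{F} and~\eqref{cross}.

We proceed to sketch the proof and the layout of the paper. Section~\ref{sec2} collects what we need about the particle system. The Baxter operators $Q_\om$ acting on the rapidities become multiplication operators in the positions. Our starting point is the observation that for $b=\pi$ their kernel function and weight function are the ones that occur in the form factor integrals.

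In Section~\ref{sec3} we use this to write the form factors as a difference operator applied to the kernel of a product of two Baxter operators. The shifts end exactly on poles of this kernel, and we show that the natural boundary values supply all of the disconnected terms. Now the field $V_0$ is the identity, so its form factors furnish an explicit inverse of $Q_0$. In Section~\ref{section4} we deduce from this that $V_\om$, divided by $\cN$, is the ratio $e^{i\pi\om N}Q_{-\om}^{-1}Q_\om$. This yields~\eqref{key}. Section~\ref{sec5} deals with the reconstruction of the positions from the fields, and with the field equation. The special function identities are collected in Appendix~\ref{appA}, and a symmetrization identity is proved in Appendix~\ref{appB}.

\section{The particle system and its Baxter operators}\label{sec2}

\subsection{The functions $k$ and $\Psi_N$}

We introduce two kernel functions and two weight functions,
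\begin{gather}
k(\theta)\equiv\frac{G(\theta-i\nu\hbar)}{G(\theta+i\nu\hbar)},\qquad \hk(x)\equiv\frac{G(x-i\pi/2)}{G(x+i\pi/2)},\\
w(\theta)\equiv4\sinh(\theta)s(\theta),\qquad \hat w(x)\equiv2\tanh(x/2)s(x),\qquad s(z)\equiv\sinh(z/\xi).
\end{gather}
In this notation \eqref{f} reads
\begin{gather}\label{fk}
f_\om(x)=e^{i\pi\om}\,\hk(x+i\hbar\om)/\hk(x-i\hbar\om).
\end{gather}
For vectors $u$, $v$ of any lengths we put
\begin{gather}
\Sg u\equiv\sum_ju_j,\qquad K(u,v)\equiv\prod_{i,j}k(u_i-v_j),\qquad W(u)\equiv\prod_{i<j}w(u_i-u_j),
\end{gather}
and we define $\hat K$, $\hat W$ in the same way. Let $\Lambda_N\equiv\{u\in\R^N\mid u_1>\dots>u_N\}$. We identify functions on $\Lambda_N$ with symmetric functions on $\R^N$, and set
\begin{gather}
\cL_N\equiv L^2(\Lambda_N,W(\theta)d\theta),\qquad\hat\cL_N\equiv L^2(\Lambda_N,\hat W(x)dx).
\end{gather}
The symbol $\lesssim$ denotes an inequality up to a constant factor.

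The Halln\"as--Ruijsenaars functions are given by $\Psi_1(x,\theta)=e^{ix\theta/\hbar}$ and
\begin{gather}\label{rec}
\Psi_{N+1}((x,r),\theta)\equiv(\pi\sqrt\xi)^{-N}\int_{\Lambda_N}d\ga\,W(\ga)e^{ir(\Sg\theta-\Sg\ga)/\hbar}K(\ga,\theta)\Psi_N(x,\ga),\qquad\theta\in\R^{N+1}.
\end{gather}
For two particles this is the fifth minimal representation in~\cite[Section~3]{R11}. In terms of the renormalized relativistic conical function $\mathcal{R}_r$ of that paper, it says
\begin{gather}
\Psi_2(x,\theta)=2\cosh\Big(\frac{x_1-x_2}{2}\Big)e^{i\Sg x\,\Sg\theta/2\hbar}\,\mathcal{R}_r(2\pi,\hbar,\pi+\hbar;\theta_1-\theta_2,x_1-x_2).
\end{gather}

We use the following known facts. They are stated together in~\cite[Section~1]{B3}, where one should take $(\om_1,\om_2,g)=(\hbar,2\pi,\pi+\hbar)$ and replace the variables $x$ and $\lambda$ by $\theta$ and $x/2\pi\hbar$.

\begin{theor}[\cite{HR1,B2,B3}]\label{known}
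The function $\Psi_N$ is continuous on $\R^N\times\R^N$ and symmetric in $x$ and in $\theta$. It is an eigenfunction of $H_\pm$ with eigenvalue $\sum_je^{\pm\theta_j}$. For $x,\theta\in\R^N$ and $r\in\R$,
\begin{gather}\label{bax}
(\pi\sqrt\xi)^{-N}\int_{\Lambda_N}d\ga\,W(\ga)e^{ir(\Sg\theta-\Sg\ga)/\hbar}K(\ga,\theta)\Psi_N(x,\ga)=\prod_j\hk(x_j-r)\,\Psi_N(x,\theta),\\
\label{dbax}
(2\pi\sqrt\xi)^{-N}\int_{\Lambda_N}dx'\,\hat W(x')\hat K(x,x')\Psi_N(x',\theta)=\prod_jk(\theta_j)\,\Psi_N(x,\theta).
\end{gather}
The integrals \eqref{rec}, \eqref{bax} and \eqref{dbax} converge absolutely. The transform
\begin{gather}\label{T}
(T\chi)(x)\equiv(2\pi\hbar)^{-N/2}\int_{\Lambda_N}d\theta\,W(\theta)\Psi_N(x,\theta)\chi(\theta),\qquad\chi\in C_c^\infty(\Lambda_N),
\end{gather}
extends to a unitary operator from $\cL_N$ onto $\hat\cL_N$.
\end{theor}

By truncation, \eqref{T} remains valid for every $\chi\in\cL_N$ for which the integral converges absolutely. Next, we define
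\begin{gather}\label{cS}
c(\theta)\equiv k(\theta+i\pi/2),\qquad S(\theta)\equiv c(\theta)/c(-\theta),\qquad C(\theta_1,\dots,\theta_N)\equiv\prod_{i<j}c(\theta_j-\theta_i).
\end{gather}
The function $S$ is Zamolodchikov's soliton-soliton amplitude~\cite{Z}. For real $\theta$ we have $\overline{C(\theta)}=C(-\theta)$, and \eqref{k1} gives $C(\theta)C(-\theta)=1/W(\theta)$. Hence
\begin{gather}\label{U}
U_N\psi\equiv(2\pi)^{-N/2}\,T(\overline C\psi)
\end{gather}
defines a unitary operator from the $N$-soliton space $L^2(\Lambda_N,d\theta/(2\pi)^N)$ onto the position space $\hat\cL_N$. The kernel in~\eqref{key} is $E(x,\theta)\equiv\hat W(x)^{1/2}\Psi_N(x,\theta)/C(\theta)$.

\subsection{The Baxter operators}

We need to replace the weights by functions that do not vanish on the walls, namely,
\begin{gather}
W^\sharp(u)\equiv\prod_{i<j}e^{2\nu|u_i-u_j|},\qquad\hat W^\sharp(u)\equiv\prod_{i<j}e^{|u_i-u_j|/\xi}.
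\end{gather}
Clearly, $W\lesssim W^\sharp$ and $\hat W\lesssim\hat W^\sharp$. The following lemma provides a converse.

\begin{lem}\label{wall}
Let $\Theta\ge0$ be a symmetric function on $\R^N$ with $\Theta(u)\le B\,\Theta(u+\delta)$ for all $u\in\R^N$ and $\delta\in[-1,1]^N$. Then the integral of $\Theta^2W^\sharp$ over $\R^N$, or over any hyperplane $u_N=\mathrm{const}$, is $\lesssim B^2\|\Theta\|^2_{\cL_N}$. The same is true with $\hat W^\sharp$ and $\hat\cL_N$.
\end{lem}

\begin{proof}
For $\delta$ in at least half of the cube, the distance from $u+\delta$ to the walls exceeds a positive number depending only on $N$. For such $\delta$ we have $W^\sharp(u)\lesssim W(u+\delta)$. Therefore
\begin{gather*}
\Theta(u)^2W^\sharp(u)\lesssim B^2\int_{[-1,1]^N}d\delta\,(\Theta^2W)(u+\delta).
\end{gather*}
Now integrate over $u$. The proof for $\hat W$ is the same.
\end{proof}

From now on $M\in\{N,N+1\}$. For $|\re\om|<\nu$ and a function $\chi$ on $\Lambda_M$ we put
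\begin{gather}\label{Q}
(Q^M_\om\chi)(\ga)\equiv(\pi\sqrt\xi)^{-N}\int_{\Lambda_M}d\theta\,W(\theta)e^{\om(\Sg\theta-\Sg\ga)}K(\ga,\theta)\chi(\theta),\qquad\ga\in\R^N.
\end{gather}
We write $Q_\om\equiv Q^N_\om$, and we let $\hat Q$ denote the integral operator in~\eqref{dbax}. By~\eqref{as}, the ratios $k(u+\delta)/k(u)$ and $\hk(u+\delta)/\hk(u)$ are bounded for $u\in\R$ and $\delta\in[-1,1]$. Hence Lemma~\ref{wall} applies to the image of a nonnegative function under $\hat Q$, or under $Q_\om$ with $\om$ real, and $B$ does not depend on the function.

\begin{prop}\label{propQ}
Let $|\re\om|<\nu$.
\begin{enumerate}
\item[(i)] For $M=N$ and $\chi\in\cL_N$ the integral~\eqref{Q} converges absolutely. The operator $Q_\om$ is bounded and injective on $\cL_N$, and $TQ_\om T^{-1}$ is multiplication by $\prod_j\hk(x_j+i\hbar\om)$.
\item[(ii)] For $\chi\in C_c^\infty(\Lambda_{N+1})$, the function $T\chi$ extends holomorphically to $|\im x_j|<\nu\hbar$, and
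\begin{gather}\label{TQ}
(TQ^{N+1}_\om\chi)(x)=(2\pi\hbar)^{1/2}(T\chi)(x,-i\hbar\om).
\end{gather}
\item[(iii)] For $\chi\in C_c^\infty(\Lambda_M)$, the vector $\eta_\om\equiv Q_{-\om}^{-1}Q^M_\om\chi\in\cL_N$ is well defined and holomorphic in $\om$. If $\om$ is imaginary, then $e^{-\Sg\theta/2\xi}\eta_\om\in\cL_N$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For $v$ in a bounded subset of $\R^N$ or $\R^{N+1}$, the asymptotics~\eqref{as} gives
\begin{gather}\label{KW}
K(u,v)^2W^\sharp(u)\lesssim\prod_je^{-2\nu|u_j|},\qquad u\in\R^N.
\end{gather}
By the Schwarz inequality, $\chi\mapsto(Q_\om\chi)(\ga)$ is therefore a bounded functional on $\cL_N$. It also follows that for $\chi\in C_c^\infty(\Lambda_M)$ the vector $Q^M_\om\chi$ belongs to $\cL_N$ and is holomorphic in $\om$. For such $\chi$ and $\om=ir/\hbar$ with $r$ real, Fubini's theorem and~\eqref{bax} yield $TQ_\om\chi=\prod_j\hk(x_j+i\hbar\om)T\chi$. The multiplier is bounded, zero-free and holomorphic for $|\re\om|<\nu$. Thus the identity extends to this strip, and then by density to all $\chi\in\cL_N$.

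(ii) The same argument applied to~\eqref{dbax} shows that $\hat Q$ is bounded and that $T^{-1}\hat QT$ is multiplication by $\prod_jk(\theta_j)$. Hence $T\chi=\hat QT\chi_1$, where $\chi_1\equiv\chi/\prod_jk(\theta_j)$. This formula gives the holomorphic extension. On closed substrips it also gives $|T\chi(x)|\lesssim\Theta(\re x)$ with $\Theta\equiv\hat Q|T\chi_1|$. Applying Lemma~\ref{wall} on the hyperplane $x_{N+1}=\re r$, we obtain
\begin{gather}\label{trace}
\int_{\Lambda_N}dx\,\hat W(x)\,|(T\chi)(x,r)|^2\prod_{j=1}^Ne^{|x_j|/\xi}\lesssim\|\chi_1\|^2,
\end{gather}
locally uniformly for $|\im r|<\nu\hbar$. So both sides of~\eqref{TQ} are holomorphic $\hat\cL_N$-valued functions of $\om$. For imaginary $\om$ they are equal, by~\eqref{rec} and Fubini's theorem.

(iii) We have $|\hk(x+i\hbar\om')|^{-1}\lesssim e^{|x|/2\xi}$, locally uniformly for $|\re\om'|<\nu$. We combine this with (i) and~\eqref{as} when $M=N$, and with \eqref{TQ} and~\eqref{trace} when $M=N+1$. In both cases it follows that $Q_{\om'}^{-1}Q^M_\om(e^{-\lambda\Sg\theta}\chi)$ is a well-defined vector in $\cL_N$, holomorphic in $\om$, $\om'$ and $\lambda\in\C$. This proves the first assertion. Now let $\om$ be imaginary. For imaginary $\lambda$ we have $Q^M_{\lambda+\om}=e^{-\lambda\Sg\ga}Q^M_\om e^{\lambda\Sg\theta}$, with unitary outer factors, so that
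\begin{gather*}
Q_{\lambda-\om}^{-1}Q^M_{\lambda+\om}\big(e^{-\lambda\Sg\theta}\chi\big)=e^{-\lambda\Sg\theta}\eta_\om.
\end{gather*}
After restriction to a compact subset of $\Lambda_N$, both sides are holomorphic for $|\re\lambda|<\nu$. Hence the equality holds for $\lambda=1/2\xi$, where the left side is in $\cL_N$.
\end{proof}

\section{The sine-Gordon matrix elements}\label{sec3}

\subsection{Definitions}

We treat two families of fields at once. For $M=N$ we let $\cO_\om\equiv V_\om$. For $M=N+1$ we let $\cO_\om\equiv Y_\om$ be the field of~\cite{LZ} that has spin $\om$ and removes one soliton, normalized by $\langle0|Y_\om|\theta\rangle=e^{\om\theta}$. The fields $Y_{\pm1/2}$ are the two components of the Thirring fermion. (The parameter $a$ of~\cite{L,LZ} is $\om\beta$, with $\beta^2=\xi/(1+\xi)$.)

The form factors of both families are given by Lukyanov's rule~\cite{L}. We state it in our notation; the dictionary is at the end of Appendix~\ref{appA}. Put
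\begin{gather}
\kappa\equiv2\om+1/\xi,\qquad k_0\equiv k(0),\qquad n_0\equiv1/\big(\sqrt2\,n(i\pi/2)\big),\qquad\rho^2\equiv ik_0^2/(\xi n_0),
\end{gather}
and consider the formal expressions
\begin{gather}
Z_+(\theta)\equiv\rho e^{\om\theta}X(\theta),\\
Z_-(\theta)\equiv i\rho e^{-\om\theta}\int\frac{d\ga}{2\pi}\,e^{-\kappa(\ga-\theta)}\big(e^{i\pi/2\xi}\bar X(\ga)X(\theta)+e^{-i\pi/2\xi}X(\theta)\bar X(\ga)\big).
\end{gather}
The average $\langle\!\langle\cdots\rangle\!\rangle$ of a word in the letters $X$, $\bar X$ is a product over all pairs of letters. If the left letter of a pair has argument $u$ and the right one has argument $u+z$, then the factor is
\begin{gather}\label{wick}
n_0\,n(z+i\pi)\ \ \text{for }XX,\qquad \frac{2}{k_0}k(z+i\pi)\ \ \text{for }X\bar X,\ \bar XX,\qquad -k_0^2\sinh(z)s(z+i\pi)\ \ \text{for }\bar X\bar X.
\end{gather}
In each term the contours have horizontal tails, and they separate the upward and downward pole sequences of every factor $k$. The form factors we need are
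\begin{gather}\label{F}
F(\theta';\theta)\equiv\rho^{N-M}\langle\!\langle Z_+(\theta_1)\cdots Z_+(\theta_M)Z_-(\theta'_N-i\pi)\cdots Z_-(\theta'_1-i\pi)\rangle\!\rangle.
\end{gather}
At first we take the $M+N$ rapidities real and distinct. By~\eqref{as} the integrals converge for $|\re\kappa|<2\nu$, which we assume throughout this section. This strip contains the imaginary $\om$-axis. Other values of $\om$ are reached by analytic continuation.

The matrix elements are the distributions on $\Lambda_N\times\Lambda_M$ given by the crossing formula~\cite{Sm}
\begin{align}
\langle\theta'|\cO_\om|\theta\rangle\equiv\sum_{P',P}\ &\prod_{r}2\pi\delta\big(\theta'_{p'_r}-\theta_{p_r}\big)\prod_{\substack{p\in P,\ q\notin P\\p<q}}S(\theta_p-\theta_q)\prod_{\substack{p\in P',\ q\notin P'\\p<q}}S(\theta'_q-\theta'_p)\nonumber\\
&\times(-1)^{N-|P|}F\big(\theta'_{\setminus P'}+i0;\theta_{\setminus P}\big).\label{cross}
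\end{align}
The sum runs over subsets $P'=\{p'_1<p'_2<\cdots\}\subset\{1,\dots,N\}$ and $P=\{p_1<p_2<\cdots\}\subset\{1,\dots,M\}$ of equal size, and $\theta_{\setminus P}$ is $\theta$ with the components in $P$ omitted. The existence of the boundary values is shown below. The factor $-1$ for each crossed particle is the charge conjugation phase in Lukyanov's normalization. Indeed, the pole of $Z_+(\theta)Z_-(\theta'-i\pi)$ is $i/u$ with $u=\theta'-\theta$, and $2\pi\delta(u)-i/(u+i0)=-i/(u-i0)$, as crossing requires.

\subsection{A symmetric representation of the form factors}

For $\beta\in\C^{M+N}$ we introduce the symmetric function
\begin{gather}\label{J}
J_\om(\beta)\equiv\frac{(2/\hbar)^N}{N!}\int_{\Gamma^N}d\ga\,W(\ga)e^{-\kappa\Sg\ga}K(\ga,\beta).
\end{gather}
Here $\Gamma$ separates the upward and downward pole sequences of all factors $k(\ga-\beta_j)$. Thus $J_\om$ is holomorphic as long as no difference $\beta_i-\beta_j$ belongs to $i[\pi,\infty)$. For real $\beta$ we may take $\Gamma=\R$, and for $N=0$ we put $J_\om=1$. For $\ve\in\{+1,-1\}^N$ we also define
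\begin{gather}\label{A}
A_\ve(\theta')\equiv e^{\Sg\theta'/\xi+i\pi\Sg\ve/2\xi}\prod_{\ve_i=+,\ \ve_j=-}\tau(\theta'_i-\theta'_j),\qquad\tau(z)\equiv-\frac{s(z+i\pi)}{s(z)}.
\end{gather}

\begin{prop}\label{propF}
For distinct real rapidities we have $(-1)^NF=\sum_\ve F_\ve$, where
\begin{gather}\label{Feps}
F_\ve(\theta';\theta)\equiv\frac{\cN(\theta',\theta)}{C(-\theta')C(\theta)}\,e^{\om(i\pi N+\Sg\theta'+\Sg\theta)}A_\ve(\theta')J_\om(\theta'+i\pi\ve,\theta).
\end{gather}
\end{prop}

\begin{proof}
Both sides are continuous in $\xi$, so we may take $\xi$ irrational. By~\eqref{k2} we have
\begin{gather}\label{sig}
k(z\mp i\pi)=\sigma_\pm(z)\tk(z),\qquad\sigma_\pm(z)\equiv\pm s(z\pm i\pi/2).
\end{gather}
The upward and downward pole sequences of
\begin{gather}\label{g}
g(\ga)\equiv\prod_{j=1}^Mk(\ga-\theta_j)\prod_{i=1}^N\tk(\ga-\theta'_i)
\end{gather}
are disjoint, and we choose a contour $\Gamma$ separating them. Write the integration variable in $Z_-(\theta'_l-i\pi)$ as $\ga_l-i\pi$. Then $\Gamma$ can be used for every $\ga_l$ in every term of~\eqref{F}.

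We now list the factors~\eqref{wick}, leaving the constants aside. By~\eqref{nk}, the pairs $XX$ yield $\cN/(C(-\theta')C(\theta))$. The pairs $\bar X\bar X$ yield $W(\ga)\prod_{m<l}\tau(\ga_m-\ga_l)$. The mixed pairs yield $\prod_lg(\ga_l)$, a factor $\sigma_+(\ga_l-\theta'_m)\sigma_-(\ga_m-\theta'_l)$ for each $m<l$, and for each $l$ the factor
\begin{gather}\label{N1}
e^{i\pi/2\xi}\sigma_+(\ga_l-\theta'_l)+e^{-i\pi/2\xi}\sigma_-(\ga_l-\theta'_l)=s(i\pi)e^{(\ga_l-\theta'_l)/\xi}.
\end{gather}
Since $\binom M2+\binom N2=N(M-1)$, the constants multiply to
\begin{gather*}
\Big(\frac{i\rho^2}{2\pi}\Big)^N\Big(\frac{k_0}{2n_0}\Big)^{N(M-1)}n_0^{MN}\Big(\frac{k_0}{2}\Big)^{N(N-1)}\Big(\frac2{k_0}\Big)^{N(M+N)}=\Big({-}\frac2\hbar\Big)^N.
\end{gather*}
Symmetrizing the integrand, we obtain
\begin{gather}\label{Fsym}
F=\frac{\cN(\theta',\theta)e^{\om(i\pi N+\Sg\theta'+\Sg\theta)}}{C(-\theta')C(\theta)}\,\frac{(-2/\hbar)^N}{N!}\int_{\Gamma^N}d\ga\,W(\ga)e^{-\kappa\Sg\ga}L_N(\ga,\theta')\prod_lg(\ga_l),
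\end{gather}
where
\begin{gather}\label{L}
L_N(\ga,\theta')\equiv s(i\pi)^Ne^{\Sg\ga/\xi}\sum_{\text{permutations of }\ga}\ \prod_{m<l}\tau(\ga_m-\ga_l)\sigma_+(\ga_l-\theta'_m)\sigma_-(\ga_m-\theta'_l).
\end{gather}
In Appendix~\ref{appB} we prove the identity
\begin{gather}\label{LR}
L_N(\ga,\theta')=\sum_\ve A_\ve(\theta')\prod_{l,i}\sigma_{\ve_i}(\ga_l-\theta'_i).
\end{gather}
Substituting it in~\eqref{Fsym} and using~\eqref{sig} once more, we arrive at~\eqref{Feps}.
\end{proof}

\subsection{The disconnected terms}

We first determine the singularities of $J_\om$ that are met in~\eqref{Feps}.

\begin{lem}\label{res}
Suppose that at $\beta^0$ we have $\beta_{i_r}-\beta_{j_r}=i\pi$ for certain disjoint pairs $(i_r,j_r)$, and that all other pairs of components have distinct real parts. Then $J_\om\prod_r(\beta_{i_r}-\beta_{j_r}-i\pi)$ extends holomorphically to a neighborhood of $\beta^0$. Moreover,
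\begin{gather}\label{resJ}
i\operatorname*{Res}_{\beta_1=\beta_2+i\pi}J_\om(\beta)=e^{-\kappa z}\prod_{j\ge3}k(z-\beta_j)\,J_\om(\beta_3,\beta_4,\dots),\qquad z\equiv\beta_2+i\pi/2.
\end{gather}
\end{lem}

\begin{proof}
For $\beta_1-\beta_2$ near $i\pi$, the contour is pinched between the simple poles $\beta_1-i\pi/2$ and $\beta_2+i\pi/2$. We move it down across the first one, and do the same for the other pairs. Since $W$ vanishes when two variables coincide, at most one $\ga_l$ picks up the residue at a given pole. By~\eqref{kres}, this residue term equals $\pi\sqrt\xi$ times the other factors evaluated at $\ga_l=\beta_1-i\pi/2$. The remaining integrals are holomorphic near $\beta^0$. The only singular factor is
\begin{gather*}
k(\beta_1-\beta_2-i\pi/2)\sim\frac{\sqrt\xi}{2i(\beta_1-\beta_2-i\pi)}.
\end{gather*}
At the pole, each of the other integration variables carries the factor $w(\ga-z)k(\ga-z-i\pi/2)k(\ga-z+i\pi/2)$, which equals $1$ by~\eqref{k1}. As there are $N$ choices for $l$, we obtain~\eqref{resJ}.
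\end{proof}

In particular, the boundary values in~\eqref{cross} exist. We now show that the whole sum~\eqref{cross} results from a different choice of boundary values in the single term $P=P'=\varnothing$.

\begin{prop}\label{propD}
As distributions on $\Lambda_N\times\Lambda_M$ we have
\begin{gather}\label{full}
\langle\theta'|\cO_\om|\theta\rangle=\frac{\cN(\theta',\theta)}{C(-\theta')C(\theta)}\,e^{\om(i\pi N+\Sg\theta'+\Sg\theta)}\sum_\ve A_\ve(\theta')\lim_{\delta\downarrow0}J_\om(\theta'+i(\pi-\delta)\ve,\theta).
\end{gather}
\end{prop}

\begin{proof}
We work near a given point of $\Lambda_N\times\Lambda_M$. The differences $u_r=\theta'_{i_r}-\theta_{j_r}$ that vanish there involve disjoint pairs of variables, and $j_r$ increases with $i_r$. By Lemma~\ref{res}, $F_\ve\prod_ru_r$ is holomorphic. The right side of~\eqref{full} is $\sum_\ve F_\ve$ with $1/u_r$ read as $1/(u_r-i\ve_{i_r}0)$. For each $r$ with $\ve_{i_r}=+$ we substitute
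\begin{gather}\label{plem}
\frac1{u_r-i0}=\frac1{u_r+i0}+2\pi i\delta(u_r).
\end{gather}

Thus we need the residue of $F_\ve$ at $\theta'_i=\theta_j$ when $\ve_i=+$. We use~\eqref{resJ} with $z=\theta_j+i\pi/2$. The factor $e^{-\kappa z}$ cancels the contribution of this pair to the exponentials in \eqref{A} and~\eqref{Feps}. Each $\theta_m$ with $m\ne j$ contributes $k(z-\theta_m)=c(\theta_j-\theta_m)$. Each $\theta'_l$ with $l\ne i$ contributes $c(\theta'_l-\theta'_i)$. For $\ve_l=+$ this is immediate, and for $\ve_l=-$ it follows from
\begin{gather*}
\tau(u)k(u+3i\pi/2)=k(u-i\pi/2)=c(-u),\qquad u=\theta'_i-\theta'_l,
\end{gather*}
cf.~\eqref{sig}. Finally, the pair drops out of $\cN$, since $n$ is even and $n(0)=1$. Recalling~\eqref{cS}, we deduce
\begin{gather}
i\operatorname*{Res}_{\theta'_i=\theta_j}F_\ve=\prod_{m>j}S(\theta_j-\theta_m)\prod_{l>i}S(\theta'_l-\theta'_i)\,F_{\ve_{\setminus i}}(\theta'_{\setminus i};\theta_{\setminus j}).
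\end{gather}
Now we expand the product of the factors~\eqref{plem}, take the residues in order of decreasing index, and sum over the remaining signs by means of Proposition~\ref{propF}. The result is~\eqref{cross}.
\end{proof}

\subsection{The case $\om=0$}

The field $V_0$ ought to be the identity operator. This fact is essential in the next section, so we include a proof. It is a version of the exact-form argument of Smirnov, cf.~\cite{Sm,BBS2}.

\begin{prop}\label{prop0}
We have $\langle\theta'|V_0|\theta\rangle=(2\pi)^N\delta(\theta'-\theta)$.
\end{prop}

\begin{proof}
By~\eqref{cross}, it suffices to show that the integral in~\eqref{Fsym} vanishes for $\om=0$, $M=N\ge1$ and irrational $\xi$. Put
\begin{gather*}
p_\pm(\ga)\equiv\prod_{j=1}^N\cosh\frac{\ga-\theta_j\pm i\pi/2}{2}\cosh\frac{\ga-\theta'_j\mp i\pi/2}{2}.
\end{gather*}
From~\eqref{k3} we get $(gp_+)(\ga+i\hbar)=(gp_-)(\ga)$. Since $\xi$ is irrational, an upward and a downward pole of $g$ never differ by a multiple of $i\hbar$. Hence each pole of $gp_+$ lies on the same side of $\Gamma+i\hbar$ as of $\Gamma$. Also, $gp_\pm=O(e^{-2N|\re\ga|/\xi})$ on the tails. Cauchy's theorem therefore gives
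\begin{gather}\label{exact}
\int_\Gamma d\ga\,g(\ga)\big(p_+(\ga)-p_-(\ga)\big)e^{2m\ga/\xi}=0,\qquad m\in\mathbb{Z},\quad|m|\le N-1.
\end{gather}

Now $p_+$ is a linear combination of the functions $e^{j\ga}$ with $|j|\le N$, and $p_-(\ga)=(-1)^Np_+(\ga+i\pi)$. So $p_+-p_-$ belongs to the span of $e^{(N-1)\ga},e^{(N-3)\ga},\dots,e^{(1-N)\ga}$. It is not the zero function, because $p_+$ vanishes at $\theta_1+i\pi/2$ and $p_-$ does not. The product $\prod_{m<l}2\sinh(\ga_m-\ga_l)$ is the determinant of these $N$ exponentials. After a change of basis, one row of the determinant is $(p_+-p_-)(\ga_l)$.

Since $\kappa=1/\xi$, the remaining part of $We^{-\kappa\Sg\ga}L_N$ is a linear combination of products $\prod_le^{2m_l\ga_l/\xi}$ with $|m_l|\le N-1$, cf.~\eqref{L}. When we expand the determinant along the special row, every term vanishes by~\eqref{exact}.
\end{proof}

\section{The fields in the position representation}\label{section4}

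We define the \emph{reduced fields} $\tilde V_\om$ and $\tilde Y_\om$ by dividing out $\cN$:
\begin{gather}\label{red}
(\tilde\cO_\om\psi)(\theta')\equiv\int_{\Lambda_M}\frac{d\theta}{(2\pi)^M}\,\frac{\langle\theta'|\cO_\om|\theta\rangle}{\cN(\theta',\theta)}\,\psi(\theta),\qquad\psi\in C_c^\infty(\Lambda_M).
\end{gather}
A priori, this is only a distribution on $\Lambda_N$.

\begin{theor}\label{main}
Let $\xi>0$, $N\ge1$ and $\psi\in C_c^\infty(\Lambda_M)$. Then $\tilde\cO_\om\psi$ continues from the imaginary axis to a holomorphic $L^2$-valued function on the strip $|\re\om|<\nu$. In this strip we have
\begin{gather}\label{mainV}
(U_N\tilde V_\om\psi)(x)=\prod_{j=1}^Nf_\om(x_j)\cdot(U_N\psi)(x),\\
\label{mainY}
(U_N\tilde Y_\om\psi)(x)=\hbar^{1/2}\prod_{j=1}^N\frac{e^{i\pi\om}}{\hk(x_j-i\hbar\om)}\cdot(U_{N+1}\psi)(x_1,\dots,x_N,-i\hbar\om).
\end{gather}
\end{theor}

Since $U_N$ is unitary, \eqref{mainV} is the same statement as~\eqref{key}. The proof rests on the following extension of Proposition~\ref{prop0}, which is an inversion formula for the Baxter operator $Q_0$. We put
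\begin{gather}
\mathcal{D}\equiv\{y\in\C^N\mid\re y\in\Lambda_N,\ |\im y_j|<\pi,\ j=1,\dots,N\}.
\end{gather}

\begin{prop}\label{inv}
Let $\eta_1\equiv e^{-\Sg\theta/2\xi}\eta$ belong to $\cL_N$. Then
\begin{gather}
I_\eta(y)\equiv\int_{\Lambda_N}d\theta\,W(\theta)J_0(y,\theta)\eta(\theta)
\end{gather}
converges absolutely and is holomorphic in $\mathcal{D}$. In the sense of distributions on $\Lambda_N$ we have
\begin{gather}\label{inveq}
\sum_\ve A_\ve(\theta')\lim_{\delta\downarrow0}I_\eta(\theta'+i(\pi-\delta)\ve)=(2\pi)^N\eta(\theta').
\end{gather}
\end{prop}

\begin{proof}
For $\eta\in C_c^\infty(\Lambda_N)$ this follows from Propositions~\ref{propD} and~\ref{prop0}, since $\cN(\theta,\theta)=1$ and $C(-\theta)C(\theta)=1/W(\theta)$. We extend it by continuity.

Let $\re y$ vary over a compact subset of $\Lambda_N$, and let $|\im y_j|\le\pi-\delta$. In~\eqref{J} we take $\Gamma$ to be the graph of a function on $\R$ with the following properties. It equals $\im y_j/2$ on an interval of fixed length around $\re y_j$, its modulus is at most $(\pi-\delta)/2$, and its support and slope are uniformly bounded. This contour is admissible for all $\theta\in\R^N$. The poles of $k$ lie on the imaginary axis, and the nearest ones, at $\pm i\pi/2$, are simple. For $\ga\in\Gamma$ and $u=\re\ga$ we therefore have
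\begin{gather*}
|k(\ga-\theta_j)|\lesssim\delta^{-1}k(u-\theta_j),\qquad|k(\ga-y_j)|\lesssim\delta^{-1}k(u).
\end{gather*}
Moreover, $|W(\ga)|\lesssim W^\sharp(\re\ga)$ on $\Gamma^N$. It follows that
\begin{gather*}
\int_{\Lambda_N}d\theta\,W(\theta)|J_0(y,\theta)\eta(\theta)|\lesssim\delta^{-2N^2}\int_{\R^N}du\,W^\sharp(u)\,\Big(e^{-\Sg u/2\xi}\prod_lk(u_l)^N\Big)\,\big(Q_{1/2\xi}|\eta_1|\big)(u).
\end{gather*}
We apply the Schwarz inequality with weight $W^\sharp$. The first factor is square-integrable by~\eqref{KW}, since $1/2\xi<\nu$. The norm of the second is $\lesssim\|\eta_1\|$ by Lemma~\ref{wall} and Proposition~\ref{propQ}(i). Hence $I_\eta$ is holomorphic in $\mathcal{D}$, and
\begin{gather}
|I_\eta(y)|\lesssim\delta^{-2N^2}\|\eta_1\|.
\end{gather}
A holomorphic function with such a power bound in a wedge has a distributional boundary value. On a fixed test function, this boundary value is bounded by a multiple of the constant in the power bound; see~\cite[Theorem~3.1.15]{Ho} and its proof. So the limits in~\eqref{inveq} exist and depend continuously on $\eta_1\in\cL_N$. Since $C_c^\infty(\Lambda_N)$ is dense, \eqref{inveq} follows.
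\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
First let $\om$ be imaginary. Put $\chi\equiv\overline C\psi$, so that $\psi/C=W\chi$. By~\eqref{full},
\begin{gather}\label{step}
\overline{C(\theta')}\,(\tilde\cO_\om\psi)(\theta')=(2\pi)^{-M}e^{\om(i\pi N+\Sg\theta')}\sum_\ve A_\ve(\theta')\lim_{\delta\downarrow0}I(\theta'+i(\pi-\delta)\ve),
\end{gather}
where
\begin{gather*}
I(y)\equiv\int_{\Lambda_M}d\theta\,W(\theta)J_\om(y,\theta)e^{\om\Sg\theta}\chi(\theta)
\end{gather*}
is holomorphic in $\mathcal{D}$. Let $\eta_\om=Q_{-\om}^{-1}Q^M_\om\chi$ and $\eta\equiv e^{-\om\Sg\theta}\eta_\om$. By Proposition~\ref{propQ}(iii), $\eta$ satisfies the hypothesis of Proposition~\ref{inv}. Also, from~\eqref{Q} we get
\begin{gather*}
e^{-\om\Sg\ga}Q^M_\om\chi=e^{-\om\Sg\ga}Q_{-\om}\eta_\om=Q_0\eta.
\end{gather*}
For real $y$ we take $\Gamma=\R$ in~\eqref{J} and interchange the integrations. This gives
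\begin{gather*}
I(y)=\Big(\frac2{\sqrt\xi}\Big)^N\int_{\Lambda_N}d\ga\,W(\ga)K(\ga,y)e^{-\Sg\ga/\xi}e^{-\om\Sg\ga}(Q^M_\om\chi)(\ga)=I_\eta(y).
\end{gather*}
Since $\mathcal{D}$ is connected, $I=I_\eta$ throughout $\mathcal{D}$. Combining \eqref{step} and~\eqref{inveq}, we conclude
\begin{gather}\label{ratio}
\overline C\,\tilde\cO_\om\psi=(2\pi)^{N-M}e^{i\pi\om N}\,Q_{-\om}^{-1}Q^M_\om(\overline C\psi).
\end{gather}
The right side is holomorphic for $|\re\om|<\nu$ by Proposition~\ref{propQ}(iii), so it provides the asserted continuation. Finally, we apply $T$ to~\eqref{ratio} and recall~\eqref{U}. Then \eqref{mainV} follows from Proposition~\ref{propQ}(i) and~\eqref{fk}, and \eqref{mainY} follows when we also use~\eqref{TQ}.
\end{proof}

\section{Positions and field equation}\label{sec5}

\subsection{Recovering the positions from the fields}

The definition of $\tilde V_\om$ uses only data of the field theory. The next result shows that these data determine the algebra of particle positions.

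\begin{cor}
On the $N$-soliton space, the reduced fields $\tilde V_\om$ with $\om\in(-\nu,\nu)$ extend to commuting unitary operators, and $\tilde V_{-\om}=\tilde V_\om^{-1}$. The von Neumann algebra they generate is $U_N^{-1}L^\infty(\Lambda_N)U_N$, the maximal abelian algebra of all bounded functions of the positions.
\end{cor}

\begin{proof}
By~\eqref{fk} we have $|f_\om|=1$ on $\R$ and $f_\om f_{-\om}=1$. Thus the first assertion follows from~\eqref{mainV}. For the second, it suffices to show that the functions $\prod_jf_\om(x_j)$ with $\om$ rational separate the points of $\Lambda_N$ outside a null set. Their values at $x$ determine the meromorphic function $r\mapsto\prod_j\hk(r+x_j)/\hk(r-x_j)$. Its zeros and poles on the line $\im r=\nu\hbar$ determine the signed measure $\sum_j(\delta_{x_j}-\delta_{-x_j})$. Outside the hyperplanes $x_i+x_j=0$, $i\le j$, this measure determines $x$.
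\end{proof}

\subsection{The quantum sine-Gordon equation}

We differentiate~\eqref{mainV} at $\om=0$. This shows that the reduced sine-Gordon field is the bounded multiplication operator
\begin{gather}\label{phi}
\tilde\phi\equiv\sum_{j=1}^N\varphi(x_j),\qquad\varphi(x)\equiv\pi+2\hbar\,\hk'(x)/\hk(x).
\end{gather}
This is the quantum counterpart of~\eqref{class}. The function $\varphi$ has the limits $2\pi$ and $0$ at $-\infty$ and $\infty$. From \eqref{fk} and~\eqref{fhalf} we get
\begin{gather}\label{phiade}
\varphi(x+i\hbar/2)-\varphi(x-i\hbar/2)=-\frac{2i\hbar}{\cosh x},\qquad f_1(x)=f_{1/2}(x+i\hbar/2)f_{1/2}(x-i\hbar/2).
\end{gather}
For solitons of mass $m$, the energy and momentum are $m(H_+\pm H_-)/2$. Hence the wave operator acts on Heisenberg fields as $-m^2[H_+,[H_-,\,\cdot\,]]$.

\begin{theor}\label{sG}
Assume $\xi$ is not an odd integer. Then for every $N$ we have the identity of difference operators
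\begin{gather}\label{sGeq}
[H_+,[H_-,\tilde\phi]]=2\hbar\tan(\hbar/2)\cdot\frac1{2i}\Big(\prod_{j=1}^Nf_1(x_j)-\prod_{j=1}^Nf_{-1}(x_j)\Big).
\end{gather}
\end{theor}

\begin{proof}
By continuity we may assume $\xi\notin\mathbb{Z}$ and take $x$ generic. For $j\ne l$, the shift $\exp(-i\hbar\partial_{x_j}+i\hbar\partial_{x_l})$ has the same coefficient in $H_+H_-$ and in $H_-H_+$. In the double commutator this coefficient is multiplied by a mixed second difference of $\tilde\phi$, which vanishes by~\eqref{phi}. The terms with $j=l$ contain no shifts. By~\eqref{phiade} they add up to $2i\hbar D$, where
\begin{gather*}
D\equiv\sum_j\Big(\frac{b_j^+}{\cosh(x_j+i\hbar/2)}-\frac{b_j^-}{\cosh(x_j-i\hbar/2)}\Big),\qquad b_j^\pm\equiv\prod_{l\ne j}\coth\frac{x_j-x_l}2\coth\frac{x_j-x_l\pm i\hbar}2.
\end{gather*}
Now consider the function
\begin{gather*}
z\mapsto\frac1{\cosh z}\prod_l\coth\frac{z-x_l+i\hbar/2}2\coth\frac{z-x_l-i\hbar/2}2.
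\end{gather*}
It is $2\pi i$-periodic and vanishes as $\re z\to\pm\infty$, so its residues in a period strip sum to zero. The residues at the points $x_j\pm i\hbar/2$ add up to $-2i\cot(\hbar/2)D$. We have $\coth((\pm i\pi/2-x)/2)=-f_{\pm1/2}(x)$, so by~\eqref{phiade} the residues at $\pm i\pi/2$ are $\mp i\prod_lf_{\pm1}(x_l)$. Solving for $D$, we obtain~\eqref{sGeq}.
\end{proof}

For $\xi<1$ we have $\nu>1$, so by Theorem~\ref{main} the last factor in~\eqref{sGeq} is the reduced version of the field $\sin\phi$. The lightest breather then has mass $m_1=2m\sin(\pi\xi/2)$, and
\begin{gather}
2m^2\hbar\tan(\hbar/2)=m_1^2\,\frac{\pi\xi}{\sin\pi\xi}.
\end{gather}
This is the finite mass renormalization in the quantum field equation found by Babujian and Karowski~\cite{BK}. The proof of Theorem~\ref{sG} makes no use of form factors, so the agreement is an independent check on Theorem~\ref{main}.

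\appendix

\section{The hyperbolic gamma function and the kernels}\label{appA}

We take the properties of $G(z)=G(2\pi,\hbar;z)$ from~\cite[Appendix~A]{R11}. For $|\im z|<\pi+\hbar/2$,
\begin{gather}\label{Gint}
G(z)=\exp\Big(i\int_0^\infty\frac{dy}y\Big(\frac{\sin2yz}{2\sinh2\pi y\,\sinh\hbar y}-\frac z{2\pi\hbar y}\Big)\Big).
\end{gather}
The function $G$ is meromorphic and satisfies $G(z)G(-z)=1$ and
\begin{gather}\label{Gade}
\frac{G(z+i\pi)}{G(z-i\pi)}=2\cosh\frac z\xi,\qquad\frac{G(z+i\hbar/2)}{G(z-i\hbar/2)}=2\cosh\frac z2.
\end{gather}
Its poles are at $-i(\pi+\hbar/2+\Omega)$, where $\Omega\equiv\{2\pi l+\hbar m\mid l,m=0,1,2,\dots\}$, and the first one is simple. As $\re z\to\pm\infty$ with $\im z$ bounded, $G(z)\sim\exp(\mp i(z^2/4\hbar+\mathrm{const}))$. The second equation in~\eqref{Gade} yields~\eqref{fhalf}. The limit of $f_\om$ for $\xi\to0$ follows from the zero step size limit $G(z+i\hbar\om)/G(z-i\hbar\om)\to(2\cosh(z/2))^{2\om}$.

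Besides $k$ and $\hk$ we use
\begin{gather}
\tk(z)\equiv2i\,G(z-i\pi-i\nu\hbar)/G(z+i\pi+i\nu\hbar).
\end{gather}
All three functions are even, and $k$ and $\hk$ are positive on $\R$. Note that $\nu\hbar=(\pi+\hbar)/2$. The upward pole sequences of $k$, $\hk$ and $\tk$ are contained in $i(\pi/2+\Omega)$, $i(\nu\hbar+\Omega)$ and $i(-\pi/2+\Omega)$, respectively, and the downward sequences are their negatives. The function $\hk$ has simple poles at $\pm i\nu\hbar$ and no zeros in $|\im x|\le\nu\hbar$. As $\re z\to\infty$ with $\im z$ bounded, we have
\begin{gather}\label{as}
k(z)\sim e^{-\nu z},\qquad\hk(z)\sim e^{-z/2\xi},\qquad\tk(z)\sim2ie^{-(\nu+1/\xi)z}.
\end{gather}

From~\eqref{Gade} we obtain
\begin{gather}\label{k1}
k(z+i\pi/2)k(z-i\pi/2)=1/w(z),\\
\label{k2}
k(z\mp i\pi)=\pm s(z\pm i\pi/2)\tk(z),\\
\label{k3}
\frac{k(z+i\hbar)}{k(z)}=\frac{\cosh((z-i\pi/2)/2)}{\cosh((z+i\hbar+i\pi/2)/2)},\qquad\frac{\tk(z+i\hbar)}{\tk(z)}=\frac{\cosh((z+i\pi/2)/2)}{\cosh((z+i\hbar-i\pi/2)/2)}.
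\end{gather}
Since $k$ is even and positive on $i(-\pi/2,\pi/2)$, equation~\eqref{k1} implies
\begin{gather}\label{kres}
k(z\pm i\pi/2)\sim\mp\frac{i\sqrt\xi}{2z},\qquad z\to0.
\end{gather}

Next, \eqref{Gint} gives
\begin{gather}\label{kint}
k(z)=k_0\exp\Big({-}2\int_0^\infty\frac{dt}t\,\frac{\sin^2(tz/\pi)\sinh((1+\xi)t)}{\sinh2t\,\sinh\xi t}\Big),\qquad|\im z|<\pi/2.
\end{gather}
Comparing this with~\eqref{n}, we see that $n(z+i\pi/2)n(z-i\pi/2)k(z)$ is constant. Hence $n$ is meromorphic, and
\begin{gather}\label{nk}
n_0\,n(z+i\pi)=\frac{k_0}{2n_0}\cdot\frac1{n(z)c(z)}.
\end{gather}

Finally, we give the dictionary with~\cite{L}. The functions denoted there by $G$, $W$ and $\bar G$ are the three factors~\eqref{wick}, and the constants there are $\mathcal{C}_1=n_0$ and $\mathcal{C}_2=4k_0^2/\xi$. For the first two functions this follows from \eqref{n}, \eqref{kint} and
\begin{gather*}
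\ln\cosh z=2\int_0^\infty\frac{dt}{t}\,\frac{\sin^2(tz/\pi)}{\sinh t}.
\end{gather*}
The third is defined in~\cite{L} as the reciprocal of the product of the second at $z\pm i\pi/2$, so it is given by~\eqref{k1}.

\section{Proof of (\ref{LR})}\label{appB}

The two sides of~\eqref{LR} are, in essence, two known expressions for the domain wall partition function of the six-vertex model. The right side is the one obtained from Macdonald operators, cf.~\cite{KN,Wa}. We give a direct proof by the usual interpolation argument.

Denote the right side by $R_N$. The case $N=1$ is~\eqref{N1}. Let $N>1$, take $\ga$ generic, and view both sides as functions of $\theta'_1$. By~\eqref{L}, $e^{(N-1)\theta'_1/\xi}L_N$ is a polynomial in $e^{2\theta'_1/\xi}$ of degree at most $N-1$.

The function $e^{(N-1)\theta'_1/\xi}R_N$ is rational in $e^{2\theta'_1/\xi}$. Since $R_N$ is symmetric in $\theta'$, the simple poles at $\theta'_1=\theta'_j$ cancel. So it is a polynomial of degree at most $N$. To find its top coefficient, fix $\ve_2,\dots,\ve_N$ and let $\theta'_1\to\infty$. The ratio of the terms with $\ve_1=+$ and $\ve_1=-$ tends to
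\begin{gather*}
e^{i\pi/\xi}\cdot\big({-}e^{i\pi/\xi}\big)^{N-1}\cdot\big({-}e^{-i\pi/\xi}\big)^N=-1.
\end{gather*}
(The three factors come from the exponential in~\eqref{A}, the functions $\tau$, and the functions $\sigma_\pm$.) Hence the top coefficient vanishes, and the degree is again at most $N-1$.

It therefore suffices to prove equality at the $N$ points $\theta'_1=\ga_l+i\pi/2$. By symmetry in $\ga$ we may take $l=1$. Then $\sigma_+(\ga_1-\theta'_1)=0$. In $L_N$ only the permutations that keep $\ga_1$ in first place survive, and in $R_N$ only the terms with $\ve_1=-$. At this point we have
\begin{gather*}
\tau(\ga_1-\ga_l)\sigma_+(\ga_l-\theta'_1)=s(\ga_1-\ga_l+i\pi)=\sigma_-(\ga_l-\theta'_1),\\
\tau(\theta'_l-\theta'_1)\sigma_+(\ga_1-\theta'_l)=\sigma_-(\ga_1-\theta'_l),
\end{gather*}
for $l\ge2$, and $\sigma_-(\ga_1-\theta'_1)=s(i\pi)$. It follows that $L_N$ and $R_N$ reduce to $L_{N-1}$ and $R_{N-1}$ in the remaining variables, multiplied by the same factor
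\begin{gather*}
s(i\pi)e^{\ga_1/\xi}\prod_{l\ge2}s(\ga_1-\ga_l+i\pi)\sigma_-(\ga_1-\theta'_l).
\end{gather*}
The identity now follows by induction on $N$.\qed

\end{document}
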